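\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\CP}{\mathbf{C}P}
\newcommand{\Apl}{A_{PL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tW}{\widetilde W}
\newcommand{\tT}{\widetilde T}
\newcommand{\tpi}{\tilde\pi}
\newcommand{\bd}{\partial}

\title{The model of a blow-up in the stable case,\\ by Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tW$ be the blow-up of a closed oriented manifold $W$ along an embedding
$f\colon V\to W$ with complex normal bundle. Lambrechts and Stanley gave an explicit
rational model of $\tW$ when $\dim W\geq 2\dim V+3$ and $H^1(f)$ is injective. We give a
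short proof of their theorem, in which Poincar\'e duality reduces the statement to the
classical computation of $H^*(\tW)$. The proof works for $\dim W\geq 2\dim V+2$ and does
not use the condition on $H^1(f)$.

\medskip\noindent
AMS classification: 55P62, 57P10, 53D05.
\end{abstract}

\section{Introduction}

Blowing up replaces a submanifold $V\subset W$ by the projectivization of its normal
bundle, and makes sense whenever that bundle has a complex structure. McDuff \cite{McD}
used it to produce simply connected symplectic manifolds with no K\"ahler structure.
Babenko and Taimanov \cite{BT} and Rudyak and Tralle \cite{RT} then found nontrivial
Massey products in such blow-ups, which raised the problem of describing their whole
rational homotopy type.

Lambrechts and Stanley \cite{LS} solved this problem in large codimension. From a model
$\phi\colon R\to Q$ of the embedding, a shriek map $\phi^!\colon Q\to R$ and the Chern
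classes of the normal bundle they build a commutative differential graded algebra (CDGA)
$$
\cB(R,Q)=\bigl(R\oplus Q\otimes\Lambda^+(x,z),\,D\bigr),
$$
recalled in Section \ref{sec-desc}, and they prove that it is a model of the blow-up. The
purpose of this paper is to give a short proof of that result, in the following form.

\begin{thm}[Theorem \ref{main}]\label{intro}
Let $f\colon V\to W$ be an embedding of closed connected oriented manifolds, whose normal
bundle has a complex structure compatible with the orientations. Assume that
$\dim W\geq 2\dim V+2$. Let $\phi\colon R\to Q$ be a model of $f$ with
$Q^{\geq \dim V+2}=0$, and let $\phi^!$ be a shriek map. Then the inclusion
$R\to\cB(R,Q)$ is a model of the blow-down map $\tW\to W$.
\end{thm}

This contains the main theorem of \cite{LS} (Theorem 7.6 there), which assumes in addition
that $\dim W\geq 2\dim V+3$, that $H^1(f)$ is injective and that $R^{>\dim W}=0$.

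The proof in \cite{LS}, the only one we know of, cuts $\tW$ into the complement of $V$ and
the projectivized normal bundle. It finds a model of each piece and then identifies the
gluing along the sphere bundle up to homotopy. We need none of these three steps. Instead
we use the fact that $\tW$ is a closed manifold. A single CDGA maps to both $\cB(R,Q)$ and
the forms on $\tW$, and in cohomology the two maps are onto and have the same kernel. This
kernel lies above the middle dimension, so Poincar\'e duality forces the two targets to be
weakly equivalent (Lemma \ref{compare}). Once $\cB(R,Q)$ is defined, the shriek map, the
Chern classes and the orientations enter only through cohomology.

The ingredients have precedents. The principle that a Poincar\'e duality model is
determined by its part up to the middle dimension and its fundamental class is due to
Kreck and Triantafillou \cite{KT}; see also Crowley and Nordstr\"om \cite[\S3]{CN}.
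Lemma \ref{compare} is a relative version of that principle, with no assumption of simple
connectivity. Adjoining generators while keeping track of a fundamental class is also the
method of \cite{LSPD}. The cohomology algebra of a blow-up is known; see \cite{McD},
\cite{RT} and, in full generality, Duan and Li \cite[Theorem 4.1]{DL}. Products of forms
on $V$ with a $2$-form supported near the exceptional divisor are used to compute Massey
products in \cite{Cav}, following \cite{BT}. Our contribution is the observation that
these ideas together yield the whole model. We prove all we need from them, and no result
of \cite{LS} is assumed.

\subsection{Contents}
\noindent
1) Introduction\\
2) Modelling the blow-up\\
3) Background and notation\\
4) Comparing CDGAs by Poincar\'e duality\\
5) The cohomology of the blow-up\\
6) The model of the blow-up\\
7) Applications

\section{Modelling the blow-up}\label{sec-outline}

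In this section we fix our hypotheses, recall the construction of $\tW$ and introduce the
CDGA on which the proof rests.

Throughout, $f\colon V\hookrightarrow W$ is a smooth embedding of closed connected oriented
manifolds of dimensions $m$ and $n=m+2k$. Its normal bundle $\nu$ is a complex vector
bundle of rank $k$, with rational Chern classes $c_0=1,c_1,\dots,c_k$. As in \cite{LS}, the
orientation of $W$ is the one given by that of $V$ and the complex orientation of $\nu$.
We assume the three equivalent inequalities
\begin{equation}\label{range}
n\geq 2m+2,\qquad 2k\geq m+2,\qquad 4k\geq n+2 .
\end{equation}
In particular $H^{\geq 2k}(V)=0$, so $c_k=0$.

Identify a closed tubular neighborhood $j\colon T\hookrightarrow W$ of $V$ with the unit
disk bundle of $\nu$, and let $B$ be the closure of $W\setminus T$. Let $P\nu$ be the
projective bundle of $\nu$, let $\lambda$ be its tautological line bundle, and let
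$$
\tT=\{(\ell,v): \ell\in P\nu,\ v\in\ell,\ |v|\leq 1\}
$$
be the disk bundle of $\lambda$. It is oriented by $V$ and the complex structure of its
fibres over $V$. The map $(\ell,v)\mapsto v$ is an orientation preserving diffeomorphism
$\tT\setminus P\nu\to T\setminus V$, and it identifies $\bd\tT$ with $\bd T$. The
\emph{blow-up} is the closed connected oriented $n$-manifold
$$
\tW=\tT\cup_{\bd T}B .
$$
The \emph{blow-down map} $\tpi\colon\tW\to W$ is $(\ell,v)\mapsto v$ on $\tT$ and the
identity on $B$. (In \cite{LS} the mapping cylinders $\tT$ and $T$ are collapsed onto
$P\nu$ and $V$. These collapses are homotopy equivalences which commute with the blow-down
maps.)

For any CDGA morphism $\phi\colon R\to Q$ we set
$$
\cC(\phi)=R\oplus Q\otimes\Lambda^+(x),\qquad |x|=2,\quad dx=0,
$$
where $\Lambda^+$ denotes the augmentation ideal of the free graded commutative algebra
and $R$ acts on the second summand through $\phi$. This CDGA contains $R$, is functorial
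in $\phi$, and satisfies $H(\cC(\phi))=\cC(H(\phi))$. When $\phi$ is a model of $f$, it is
a subalgebra of $\cB(R,Q)$. When $\phi$ is the restriction of forms from $W$ to $T$, it
maps to the forms on $\tW$, with $x$ going to minus a Thom form of $\lambda$. These are
the two maps that we will compare.

\section{Background and notation}

Cohomology has rational coefficients. CDGAs are over $\BQ$ and non-negatively graded, and
need not be connected. We write $Q[x]$ for $Q\otimes\Lambda(x)$, and $w_0\in Q$ for the
constant term of $w\in Q[x]$.

\subsection{Models}

We use two properties of Sullivan's functor $\Apl$ \cite[\S10]{FHT}. For $Y\subset X$ the
restriction $\Apl(X)\to\Apl(Y)$ is surjective, and its kernel $\Apl(X,Y)$ computes
$H^*(X,Y)$ naturally and multiplicatively. We write $h^*$ for both $\Apl(h)$ and $H^*(h)$.

A quasi-isomorphism between two CDGA morphisms is a commutative square formed by these
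morphisms and two quasi-isomorphisms. Morphisms joined by a chain of such squares are
\emph{weakly equivalent}. A \emph{model} of $f$ is a morphism $\phi\colon R\to Q$ with a
chain joining it to $\Apl(f)$. We use the chain to identify $H(R)$ with $H^*(W)$ and $H(Q)$
with $H^*(V)=H^*(T)$. Since $V\subset T$ is a homotopy equivalence, $\phi$ is also weakly
equivalent to $j^*\colon\Apl(W)\to\Apl(T)$. The next lemma is the standard path object
argument (compare \cite{Brown}).

\begin{lemma}\label{span}
Any chain of quasi-isomorphisms between CDGA morphisms $\phi$ and $\phi'$ can be replaced
by a chain $\phi\leftarrow\hat\phi\to\phi'$ inducing the same identifications in
cohomology.
\end{lemma}

\begin{proof}
Given quasi-isomorphisms $s_i\colon E_i\to E$ for $i=0,1$, let $\hat E$ be the CDGA of
triples $(e_0,\omega,e_1)\in E_0\times(E\otimes\Lambda(t,dt))\times E_1$ with
$\omega|_{t=i}=s_i(e_i)$. The projection $\hat E\to E_0\times E_1$ is onto, and its kernel
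has cohomology $H(E)\,dt$. The long exact sequence gives
$H(\hat E)=H(E_0)\times_{H(E)}H(E_1)$. So we may replace $E_0\to E\leftarrow E_1$ by
$E_0\leftarrow\hat E\to E_1$. This construction is natural, hence applies to morphisms,
and repeating it shortens any chain to the required form.
\end{proof}

\subsection{The shriek map}

Let $u_V\in H^m(V)$ and $u_W\in H^n(W)$ be the orientation classes, and let
$\theta\in H^{2k}(T,\bd T)$ be the Thom class of $\nu$. The Gysin map $f^!$ is the composite
$$
H^*(V)=H^*(T)\xrightarrow{\ \cdot\,\theta\ }H^{*+2k}(T,\bd T)\cong H^{*+2k}(W,B)
\longrightarrow H^{*+2k}(W).
$$
It is $H^*(W)$-linear, and $f^!(u_V)=u_W$ by our choice of orientations. Following
\cite{LS}, a \emph{shriek map} for a model $\phi\colon R\to Q$ of $f$ is an $R$-linear
chain map $\phi^!\colon Q\to R$ of degree $2k$ with $H(\phi^!)(u_V)=u_W$. Since $2k$ is
even, this is the same as a map $s^{-2k}Q\to R$ of dgmodules with that property, and no
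signs arise.

\begin{lemma}\label{shriek}
The map $f^!$ is the only $H^*(W)$-linear map of degree $2k$ sending $u_V$ to $u_W$. In
particular $H(\phi^!)=f^!$.
\end{lemma}

\begin{proof}
The difference $h$ of two such maps vanishes on $H^m(V)$. For $v\in H^i(V)$ and
$w\in H^{m-i}(W)$ we get $w\,h(v)=h(f^*(w)v)=0$. So $h(v)=0$ by Poincar\'e duality in $W$.
\end{proof}

\section{Comparing CDGAs by Poincar\'e duality}

This section is purely algebraic. A \emph{Poincar\'e duality algebra of dimension $n$} is a
finite dimensional graded commutative algebra $P$ with $P^0=\BQ$ and $\dim P^n=1$, such
that multiplication gives isomorphisms $P^i\cong\operatorname{Hom}(P^{n-i},P^n)$ for all $i$.

\begin{lemma}\label{compare}
Let $\alpha\colon C\to A$ and $\beta\colon C\to A'$ be CDGA morphisms such that $H(\alpha)$
and $H(\beta)$ are surjective and have the same kernel $K$. Suppose that $P=H(C)/K$ is a
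Poincar\'e duality algebra of dimension $n$, and that $K^{<2k}=0$ for an integer $k$ with
$4k\geq n+2$. Then $C$ is contained in a CDGA $\hat C$ to which $\alpha$ and $\beta$ extend
as quasi-isomorphisms.
\end{lemma}

\begin{proof}
Identify $H(A)$ and $H(A')$ with $P$. The hypotheses then read
\begin{equation}\tag{$*$}
H(\alpha)=H(\beta)\colon H(C)\to P\ \text{ is onto, and is injective in degrees $<2k$.}
\end{equation}
We will kill the kernel one class at a time while preserving $(*)$.

Let $y\in C^{p+1}$ be a cocycle representing a nonzero class in the kernel, so that
$p\geq 2k-1$. Set $C'=C\otimes\Lambda(u)$ with $du=y$. Extend $\alpha$ and $\beta$ to $C'$
by sending $u$ to primitives of $\alpha(y)$ and $\beta(y)$. If $p=2k-1$ then $u^2=0$, and
otherwise $|u^2|\geq 4k$. Hence every cocycle of $C'$ of degree less than $4k$ has the form
$$
w=b+uc,\qquad b,c\in C,\quad dc=0,\quad db=-yc .
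$$

\emph{Degrees below $2k$.} If $|w|<2k$ then $|c|\leq 0$, so $c$ is a scalar because
$H^0(C)=\BQ$. As $[y]\neq0$, we have $c=0$. So $H(C)\to H(C')$ is onto in these degrees,
and $H(\alpha)$ is still injective there.

\emph{Degree $n$.} For $|w|=n$ put $\Delta(w)=[\alpha w]-[\beta w]\in P^n$. If $c=dc'$ then
$w-(-1)^pd(uc')$ is a cocycle of $C$, so $\Delta(w)=0$. Therefore $\Delta(w)$ is a linear
function of $[c]$, defined on a subspace of $H^{n-p}(C)$. Since $n-p\leq 2k-1$, we have
$H^{n-p}(C)=P^{n-p}$ by $(*)$. By duality there is then a cocycle $e\in A'$ of degree $p$
with $\Delta(w)=[e][\beta c]$ for all $w$. Replace $\beta(u)$ by $\beta(u)+e$. This adds
$e\beta(c)$ to $\beta(w)$, so now $H^n(\alpha)=H^n(\beta)$ on $C'$.

\emph{All degrees.} For cocycles $w\in C'$ and $c\in C$ whose degrees add up to $n$,
$$
([\alpha w]-[\beta w])\,[\alpha c]=[\alpha(wc)]-[\beta(wc)]=0 .
$$
The classes $[\alpha c]$ exhaust $P^{n-|w|}$, so $[\alpha w]=[\beta w]$ by duality. Thus
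$(*)$ holds for $C'$.

Condition $(*)$ also passes to increasing unions, since cohomology commutes with them.
Well-order the cocycles of $C$ representing classes in $K$ and kill them in turn, skipping
those which have already become exact and taking unions at limit stages. We obtain
$C_1\supset C$ which satisfies $(*)$ and in which $K$ dies. Repeating gives
$C\subset C_1\subset C_2\subset\cdots$. The union $\hat C$ satisfies $(*)$ with zero kernel.
\end{proof}

\section{The cohomology of the blow-up}

Here we map $\cC(j^*)$ to the forms on $\tW$ (Section \ref{sec-g}) and compute the effect in
cohomology (Section \ref{sec-comp}). First we describe the expected kernel.

\subsection{The relations}

If $\phi$ is a model of $f$, the cohomology of $\cC(\phi)$ is
$$
\cH=H^*(W)\oplus H^*(V)\otimes\Lambda^+(x).
$$
Define a map of degree $2k$ by
$$
\psi\colon H^*(V)[x]\to\cH,\qquad \psi(w)=f^!(w_0)+w\sum_{i=0}^{k-1}c_ix^{k-i},
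$$
and let $K$ be its image. Clearly $K^{<2k}=0$. Since $\psi(vx^i)$ is $vx^{i+k}$ plus terms
of lower order in $x$, the map $\psi$ is injective and
\begin{equation}\label{split}
\cH=\cH'\oplus K,\qquad\text{where }\ \cH'=H^*(W)\oplus\bigoplus_{i=1}^{k-1}H^*(V)x^i .
\end{equation}
Also $\psi(vx^i)=x^i\psi(v)$ for $v\in H^*(V)$, because $f^*f^!=0$ for degree reasons.

\subsection{A map to the forms on $\tW$}\label{sec-g}

Set $\cA=\Apl(\tT)\times_{\Apl(\bd T)}\Apl(B)$. The restriction
$\rho\colon\Apl(\tW)\to\cA$ is a quasi-isomorphism. Indeed both algebras map onto
$\Apl(B)$, and on the kernels $\rho$ is the excision map $\Apl(\tW,B)\to\Apl(\tT,\bd T)$.

Choose a cocycle $\xi\in\Apl^2(\tT,\bd T)$ representing minus the Thom class of $\lambda$.
Since $\xi$ vanishes on $\bd T$, the formulas
$$
g(r)=\rho\tpi^*(r),\qquad g(qx^i)=\bigl(\tpi^*(q)\,\xi^i,\,0\bigr)
\qquad(r\in\Apl(W),\ q\in\Apl(T),\ i\geq1)
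$$
define a CDGA morphism $g\colon\cC(j^*)\to\cA$. It induces an algebra map
$G\colon\cH\to H^*(\tW)$. We regard the cohomology groups of $\tT$ and $(\tT,\bd T)$ as
$H^*(V)$-modules and write $\xi$ also for its cohomology class. Then $G=\tpi^*$ on $H^*(W)$
and $G(vx^i)=\epsilon(v\xi^i)$, where $\epsilon$ is the composite
$H^*(\tT,\bd T)\cong H^*(\tW,B)\to H^*(\tW)$.

\subsection{The computation}\label{sec-comp}

The image of $\xi$ in $H^2(\tT)=H^2(P\nu)$ is $a=-c_1(\lambda)$. By the projective bundle
formula \cite[\S20]{BottTu}, $H^*(\tT)$ is a free $H^*(V)$-module on $1,a,\dots,a^{k-1}$,
and $\sum_{i=0}^kc_ia^{k-i}=0$.

\begin{prop}\label{coho}
The map $G\colon\cH\to H^*(\tW)$ is surjective with kernel $K$.
\end{prop}

\begin{proof}
By (\ref{split}) it is enough to show that $G$ is bijective on $\cH'$ and zero on $K$.

The map $\tpi\colon(\tW,\tT)\to(W,T)$ is an isomorphism on relative cohomology by excision.
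So there is a Mayer--Vietoris sequence
$$
\cdots\to H^*(W)\to H^*(\tW)\oplus H^*(T)\to H^*(\tT)\to\cdots .
$$
The second map is onto, since $G(vx^i)$ restricts to $va^i$ on $\tT$. As
$H^*(T)\to H^*(\tT)$ is injective, we get a short exact sequence
$$
0\to H^*(W)\to H^*(\tW)\to H^*(\tT)/H^*(T)\to0 .
$$
The map $G$ carries $\bigoplus_{i=1}^{k-1}H^*(V)x^i$ isomorphically onto the last term.
Hence it is bijective on $\cH'$.

Next let $\omega=\sum_{i=0}^{k-1}c_i\xi^{k-i}\in H^{2k}(\tT,\bd T)$. Its image in
$H^{2k}(\tT)$ is $-c_k=0$, so it comes from $H^{2k-1}(\bd T)$. By naturality of the
connecting homomorphism it lies in $\tpi^*H^{2k}(T,\bd T)$. Thus $\omega=t\,\tpi^*\theta$
for some $t\in\BQ$. To find $t$, evaluate on the fibre of $\tT$ over a point of $V$, with
its complex orientation. This fibre maps with degree one onto the disk $D^{2k}$, so
$\tpi^*\theta$ evaluates to $1$. The class $\omega$ restricts to $\xi^k=\xi a^{k-1}$, which
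evaluates to $-\langle a^{k-1},[\CP^{k-1}]\rangle=-1$. So $t=-1$, and for $v\in H^*(V)$,
$$
G\psi(v)=\epsilon\bigl(v(\tpi^*\theta+\omega)\bigr)=0 .
$$
Finally $G\psi(vx^i)=G(x^i)\,G\psi(v)=0$.
\end{proof}

\section{The model of the blow-up}

In this section $\phi\colon R\to Q$ is a model of $f$ and $\phi^!$ is a shriek map such that
$$
\phi\phi^!=0 .
$$
By (\ref{range}) this equation is automatic when $Q^{\geq m+2}=0$. We put $\gamma_0=1$ and
choose cocycles $\gamma_i\in Q^{2i}$ representing $c_i$ for $1\leq i\leq k-1$. We recall the
model of Lambrechts and Stanley, compute its cohomology, and then prove the theorem.

\subsection{Description of the model $\cB(R,Q)$}\label{sec-desc}

Let $|z|=2k-1$. As an algebra,
$$
\cB(R,Q)=R\oplus Q\otimes\Lambda^+(x,z)=\cC(\phi)\oplus Q[x]\,z ,
$$
with $R$ acting on $Q\otimes\Lambda^+(x,z)$ through $\phi$. Put
$\Gamma=\sum_{i=0}^{k-1}\gamma_ix^{k-i}$ and define
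$$
\Psi\colon Q[x]\to\cC(\phi),\qquad\Psi(w)=\phi^!(w_0)+w\Gamma .
$$
The differential $D$ extends that of $\cC(\phi)$ by
$$
D(wz)=(dw)z+(-1)^{|w|}\Psi(w),\qquad w\in Q[x].
$$
This is the differential of \cite[\S7.2]{LS}, where the formula is given for $w\in Q$ and
extended by the Leibniz rule. Let $\iota\colon R\to\cB(R,Q)$ be the inclusion.

\begin{lemma}\label{model}
$\cB(R,Q)$ is a CDGA, and the inclusion of $\cC(\phi)$ induces a surjection
$\cH\to H(\cB(R,Q))$ with kernel $K$.
\end{lemma}

\begin{proof}
The map $\Psi$ is an $R$-linear chain map. Since $\phi\phi^!=0$, the image of $\phi^!$
annihilates $Q\otimes\Lambda^+(x,z)$, so $\Psi$ is even $\cC(\phi)$-linear. Hence
$\cB(R,Q)$, which is its mapping cone, is a dgmodule over $\cC(\phi)$. It remains to check
the Leibniz rule on the products $wz\cdot w'z=0$, and indeed
$$
D(wz)\,w'z+(-1)^{|w|+1}wz\,D(w'z)=(-1)^{|w|}ww'\Gamma z+(-1)^{|w|+1}ww'\Gamma z=0 .
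$$
By Lemma \ref{shriek}, $H(\Psi)=\psi$. Up to sign this is the connecting homomorphism of
$0\to\cC(\phi)\to\cB(R,Q)\to Q[x]z\to0$. It is injective with image $K$, which gives the
second assertion.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{main}
Let $f\colon V\hookrightarrow W$ be an embedding as in Section \ref{sec-outline}, so that
$\dim W\geq2\dim V+2$. Let $\phi\colon R\to Q$ be a model of $f$ and let $\phi^!$ be a shriek
map with $\phi\phi^!=0$; for instance, any shriek map if $Q^{\geq\dim V+2}=0$. Then, for any
choice of the cocycles $\gamma_i$, the CDGA $\cB(R,Q)$ is a model of $\tW$, and
$\iota\colon R\to\cB(R,Q)$ is weakly equivalent to $\tpi^*\colon\Apl(W)\to\Apl(\tW)$.
\end{thm}

\begin{proof}
Lemma \ref{span} gives a morphism $\hat\phi\colon\hat R\to\hat Q$ and quasi-isomorphisms
$\phi\leftarrow\hat\phi\to j^*$ which respect our identifications in cohomology. Applying
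$\cC$ we obtain
$$
\alpha\colon\cC(\hat\phi)\xrightarrow{\ \simeq\ }\cC(\phi)\subset\cB(R,Q),\qquad
\beta\colon\cC(\hat\phi)\xrightarrow{\ \simeq\ }\cC(j^*)\xrightarrow{\ g\ }\cA .
$$
By Lemma \ref{model} and Proposition \ref{coho}, both $H(\alpha)$ and $H(\beta)$ are
surjective with kernel $K$. The quotient $\cH/K\cong H^*(\tW)$ is a Poincar\'e duality
algebra of dimension $n$, we have $K^{<2k}=0$, and $4k\geq n+2$. So Lemma \ref{compare}
extends $\alpha$ and $\beta$ to quasi-isomorphisms on some
$\hat C\supset\cC(\hat\phi)\supset\hat R$. The diagram
$$
\xymatrix{
R\ar[d]_{\iota} & \hat R\ar[l]_{\simeq}\ar[r]^-{\simeq}\ar[d] &
\Apl(W)\ar[d]^{\rho\tpi^*} & \Apl(W)\ar@{=}[l]\ar[d]^{\tpi^*}\\
\cB(R,Q) & \hat C\ar[l]^-{\alpha}_-{\simeq}\ar[r]_{\beta}^{\simeq} &
\cA & \Apl(\tW)\ar[l]^-{\rho}_-{\simeq}
}
$$
commutes strictly, and this proves the theorem.
\end{proof}

\section{Applications}

We finish by deducing the statements about rational homotopy types that accompany the main
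theorem in \cite{LS}. The first step is to know that the data $\phi$ and $\phi^!$ exist.
This is \cite[Proposition 4.5]{LS}, whose argument we recall for completeness. It is the
only place where $H^1(f)$ plays a role.

\begin{prop}\label{exist}
If $H^1(f)$ is injective, then from any model of $f$ one can construct a model
$\phi\colon R\to Q$ with $R^{>n}=0$ and $Q^{\geq m+2}=0$, together with a shriek map.
\end{prop}

\begin{proof}
Since $H^1(f)$ is injective, the given model can be replaced by a relative Sullivan algebra
$\phi_1\colon R_1\to Q_1$ with $R_1^0=Q_1^0=\BQ$, and $Q_1$ is then semifree over $R_1$
\cite[12.1, 14.3, 14.1]{FHT}. Choose linear forms $\int_W$ on $R_1^n$ and $\int_V$ on
$Q_1^m$ which vanish on coboundaries and take the value $1$ on the orientation classes.
Consider the maps of $R_1$-dgmodules
$$
R_1\longrightarrow\operatorname{Hom}(R_1,s^{-n}\BQ)\longleftarrow s^{-2k}Q_1,\qquad
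r\mapsto\int_Wr\cdot(-),\quad q\mapsto\int_Vq\cdot\phi_1(-).
$$
The first is a quasi-isomorphism by Poincar\'e duality. As $Q_1$ is semifree, the second
lifts through it up to homotopy \cite[6.4]{FHT}. The lift $\phi_1^!$ sends $u_V$ to $u_W$.

Let $I$ be the sum of $R_1^{>n}$ and a complement of the cocycles in $R_1^n$. Let $J$ be the
sum of $Q_1^{>m+1}$ and a complement of the cocycles in $Q_1^{m+1}$. These are acyclic
ideals, and $\phi_1(I)\subset J$ and $\phi_1^!(J)\subset I$ for degree reasons. Take
$R=R_1/I$ and $Q=Q_1/J$.
\end{proof}

The invariance of the blow-up needs no shriek map, and so no condition on $H^1(f)$.

\begin{cor}\label{invariance}
Let $f$ and $f'$ be two embeddings as in Section \ref{sec-outline}. Suppose that $\Apl(f)$
and $\Apl(f')$ are joined by a chain of quasi-isomorphisms which matches the orientation
classes and the rational Chern classes of the normal bundles. Then $\Apl(\tpi)$ and
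$\Apl(\tpi')$ are weakly equivalent.
\end{cor}

\begin{proof}
By Lemma \ref{shriek} the chain matches the Gysin maps, and hence the two kernels $K$.
Repeat the proof of Theorem \ref{main}, with the map $g$ associated to $f'$ in place of the
inclusion $\cC(\phi)\subset\cB(R,Q)$.
\end{proof}

A nilpotent space of finite rational type is determined up to rational equivalence by any of
its models \cite[9.4]{BG}. Moreover $\pi_1(\tW)\cong\pi_1(W)$ by van Kampen's theorem, since
$\tT\to T$ is an isomorphism on $\pi_1$. Theorem \ref{main}, Proposition \ref{exist} and
Corollary \ref{invariance} therefore give the following, which contains
\cite[Theorem 1.1 and Corollary 7.7]{LS}.

\begin{cor}
Let $f$ be as in Section \ref{sec-outline}, and suppose that $V$, $W$ and $\tW$ are
nilpotent; this holds if $V$ is nilpotent and $W$ is simply connected. Then the rational
homotopy type of $\tW$ depends only on the rational homotopy class of $f$, the orientations
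and the rational Chern classes of $\nu$. If $H^1(f)$ is injective, in particular if $W$ is
simply connected, it is given explicitly by $\cB(R,Q)$.
\end{cor}

\begin{thebibliography}{99}

\bibitem{BT} I. K. Babenko and I. A. Taimanov, \emph{On nonformal simply connected
symplectic manifolds}, Siberian Math. J. 41 (2000), 204--217.

\bibitem{BottTu} R. Bott and L. W. Tu, \emph{Differential Forms in Algebraic Topology},
Graduate Texts in Math. 82, Springer, 1982.

\bibitem{BG} A. K. Bousfield and V. K. A. M. Gugenheim, \emph{On PL de Rham theory and
rational homotopy type}, Mem. Amer. Math. Soc. 179 (1976).

\bibitem{Brown} K. S. Brown, \emph{Abstract homotopy theory and generalized sheaf
cohomology}, Trans. Amer. Math. Soc. 186 (1973), 419--458.

\bibitem{Cav} G. R. Cavalcanti, \emph{The Lefschetz property, formality and blowing up in
symplectic geometry}, Trans. Amer. Math. Soc. 359 (2007); arXiv:math/0403067.

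\bibitem{CN} D. Crowley and J. Nordstr\"om, \emph{The rational homotopy type of
$(n-1)$-connected manifolds of dimension up to $5n-3$}, J. Topol. 13 (2020);
arXiv:1505.04184.

\bibitem{DL} H. Duan and B. Li, \emph{Topology of blow-ups and enumerative geometry},
arXiv:0906.4152.

\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational Homotopy Theory},
Graduate Texts in Math. 205, Springer, 2001.

\bibitem{KT} M. Kreck and G. Triantafillou, \emph{On the classification of manifolds up to
finite ambiguity}, Canad. J. Math. 43 (1991), 356--370.

\bibitem{LS} P. Lambrechts and D. Stanley, \emph{The rational homotopy type of a blow-up in
the stable case}, Geom. Topol. 12 (2008), 1921--1993. Numbering refers to arXiv:0706.1363.

\bibitem{LSPD} P. Lambrechts and D. Stanley, \emph{Poincar\'e duality and commutative
differential graded algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008);
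arXiv:math/0701309.

\bibitem{McD} D. McDuff, \emph{Examples of simply-connected symplectic non-K\"ahlerian
manifolds}, J. Differential Geom. 20 (1984), 267--277.

\bibitem{RT} Y. Rudyak and A. Tralle, \emph{On Thom spaces, Massey products, and nonformal
symplectic manifolds}, Internat. Math. Res. Notices (2000), 495--513.

\end{thebibliography}
\end{document}
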